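\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\pr}{\partial}
\newcommand{\pit}{\frac{\pi}{2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Si}{\mathring{\Sigma}}

\title[Polar duals of minimal annuli in spherical caps]{Polar duals of free boundary minimal annuli in spherical caps: An elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article, we give a short proof of a theorem of Naff and Zhu: the polar dual of an embedded free boundary minimal annulus in a ball $B_R\subset\Sp^3$, $R\leq\pit$, is an embedded capillary minimal annulus in the hemisphere. We work from the convexity of the two boundary curves, and need neither a two-piece property nor any analysis of nodal sets. All radii, including $R=\pit$, are handled by one argument.
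\end{abstract}

\maketitle

\section{Introduction}

This article concerns free boundary minimal annuli in geodesic balls $B_R\subset\Sp^3$, and their Gauss maps. Lawson \cite{Law70} observed that the unit normal $\nu$ of a minimal surface in $\Sp^3$ parametrises a second, possibly branched, minimal surface, its \textit{polar dual}. Ros \cite{Ros95} proved that this operation preserves embeddedness of tori. The following version for surfaces with boundary is due to Naff and Zhu \cite[Theorem 1.1]{NZ25}:

\begin{theorem}
\label{thm:main}
Suppose that $0<R\leq\pit$, and that $x:(\Sigma,\pr\Sigma)\hookrightarrow(B_R,\pr B_R)$ is an embedded free boundary minimal annulus. For one of the two choices of unit normal, $\nu:\Sigma\to\Sp^3$ is a minimal embedding which sends the interior of $\Sigma$ into the interior of the hemisphere $B_\pit$, sends $\pr\Sigma$ into $\pr B_\pit$, and has contact angle $R$ there.
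\end{theorem}

Once umbilic points are excluded, minimality of the dual and the value of its contact angle are quick computations. The substance of the theorem lies in two global statements: that $\nu$ is injective, and that it stays in the hemisphere. The second is equivalent to the radial graph property of $\Sigma$.

In \cite{NZ25}, both are derived from a two-piece property, which comes from a half-space Frankel theorem and is applied through the structure of nodal sets. Injectivity further requires doubling $\Sigma$, projecting it to $\R^3$, and performing a surgery and degree count modelled on \cite{Ros95}. The case $R=\pit$ is referred to the theorems of Ros or Brendle on closed tori.

Our purpose is to prove Theorem \ref{thm:main} without any of these tools. The Hopf differential shows that the two boundary curves are strictly convex, and from there the proof has three steps:
\begin{itemize}
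\item The projection of $\nu$ to $\Sp^2$ is injective, because it extends to a covering of $\Sp^2$ once the two dual convex discs are attached to $\Sigma$.
\item The interior of $\Sigma$ avoids the solid cones over its boundary curves, because a point of deepest penetration would have its normal in one of those discs. Hence $\Sigma$ avoids an axis through the centre.
\item A winding number shows that the angle of $x$ about this axis has no critical points. A dual angle, defined using $\nu$, is then also free of critical points, and this confines $\nu$ to the hemisphere.
\end{itemize}
We use only textbook facts from analysis and topology. (The Frankel theorem of \cite{NZ25} holds in a class of warped products and is of independent interest; we bypass it and do not reprove it.)

Let us describe where these ideas come from. The Hopf differential argument goes back to Nitsche \cite{Ni85} in the free boundary setting. Both its use in caps and the projected Gauss map appear in \cite{NZ25}. For annuli in the Euclidean ball, Lee--Yeon \cite{LY20} and Souam \cite{So26} deduced injectivity of the Gauss map from convexity of the boundary, and our first step adapts Souam's version, with a small addition to allow for degeneracy when $R=\pit$. Souam then obtains the radial graph property by an eigenvalue comparison on $\Sp^2$. That comparison relies on conformality of the Euclidean Gauss map, which the projected Gauss map lacks.

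In its place we follow a strategy of Khovanskii and Novikov \cite{KN06}, developed for negatively curved surfaces in $\R^3$ asymptotic to a quadratic cone. They also attach discs to prove injectivity of the Gauss map. They then show by a maximum argument that the surface misses the cone, and count tangent planes through a line by a formula of Arnold. Their maximum argument uses the antipodal symmetry of the cone. Our two cones need not be antipodal, and we use embeddedness instead; the pair of dual angles replaces Arnold's formula.

Finally, Parise and Zhu \cite{PZ26} have recently proven rotational symmetry of embedded free boundary minimal annuli, in the Euclidean ball and in spherical caps. Their argument for the ball starts from the radial graph property, and deduces from it an axis whose angle function has no critical points. We argue in the opposite direction, and make no use of their classification.

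\subsection{Overview of the paper}
Section \ref{sec:prelim} fixes notation and recalls duality for convex spherical curves. The local parts of Theorem \ref{thm:main} are proven in Section \ref{sec:hopf}, and the three steps above are carried out in Section \ref{sec:dual}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}
Write $\R^4=\R e_0\oplus\R^3$, and let $\Sp^2$ be the unit sphere of the factor $\R^3$. For $y\in\R^4$ we put $y_i=\langle y,e_i\rangle$ and $y'=y-y_0e_0$; the orthonormal basis $e_1,e_2,e_3$ of $\R^3$ will be chosen later. Balls are closed and centred at $e_0$, so $B_R=\{y\in\Sp^3: y_0\geq\cos R\}$.

Throughout, $x$ is as in Theorem \ref{thm:main}, and is smooth up to the boundary. The annulus $\Sigma$ has induced metric $g$, interior $\Si$, and boundary circles $\Gamma_1,\Gamma_2$, with unit tangent $\tau$ and outer unit conormal $\eta$. We use $A$ for both the second fundamental form and the shape operator, with the convention
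\begin{equation}
\label{eq:structure}
d\nu=dx\circ A,\qquad \nabla^2x=-g\,x-A\,\nu .
\end{equation}
As in \cite{NZ25}, a surface has contact angle $\gamma\in(0,\pit]$ with the boundary of a ball if its outer conormal and the outer normal of the ball have inner product $\sin\gamma$. The free boundary condition is the case $\gamma=\pit$, and reads
\begin{equation}
\label{eq:fb}
e_0=\cos R\;x-\sin R\;dx(\eta)\qquad\text{on }\pr\Sigma .
\end{equation}
In particular $\nu_0=0$ on $\pr\Sigma$. Also, $x_0$ is nonconstant and $\Delta x_0=-2x_0\leq0$, so the strong maximum principle gives
\begin{equation}
\label{eq:x0}
x_0>\cos R\geq0\qquad\text{on }\Si .
\end{equation}

\subsection{Convex curves and their duals}
The next lemma is classical (cf.\ \cite{Fe29}); we prove it in the form that we need.

\begin{lemma}
\label{lem:convex}
Let $C\subset\Sp^2$ be a smooth Jordan curve whose geodesic curvature vector is everywhere a positive multiple of a unit normal $N$. Let $\Omega$ be the component of $\Sp^2\setminus C$ into which $N$ points, and set
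\begin{gather*}
K=\{ty: t>0,\ y\in\Omega\},\qquad \delta(Y)=\min_{q\in C}\langle Y,N(q)\rangle\quad (Y\in\R^3),\\
D=\{a\in\Sp^2:\langle a,y\rangle\geq0\text{ for all }y\in\Omega\}.
\end{gather*}
\begin{enumerate}[(a)]
\item $N:C\to\Sp^2$ is an embedding, and $D$ is a closed disc bounded by $N(C)$.
\item $K=\{\delta>0\}$ and $\overline K=\{\delta\geq0\}$.
\item Each of $\Omega$ and $D$ lies in an open hemisphere.
\end{enumerate}
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}
\label{eq:convex}
\langle y,N(q)\rangle>0\qquad\text{for all }q\in C,\ y\in\overline\Omega\setminus\{q\}.
\end{equation}
Join $q$ to $y$ by a shortest path in $\overline\Omega$. Since $\overline\Omega$ is locally strictly convex, this path is an arc of a great circle, has its interior in $\Omega$, and leaves $C$ transversely at $q$. Its length is at most $\pi$, as a longer arc could be shortened within $\Omega$. This gives \eqref{eq:convex} unless $y=-q$. But $-q\notin\overline\Omega$, since otherwise $q$ and $-q$ would both have positive inner product with $N(q_1)$ for $q_1\in C\setminus\{\pm q\}$.

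The map $N$ is an immersion as the curvature is nonzero, and is injective by \eqref{eq:convex}. Let $m(a)=\min_{\overline\Omega}\langle a,\cdot\rangle$ for $a\in\Sp^2$. If $m(a)=0$, then the gradient of $\langle a,\cdot\rangle$ at a minimum point $y$ is $a\neq0$, which forces $y\in C$ and $a=N(y)$. Together with \eqref{eq:convex}, this shows that $\{m=0\}=N(C)$. The open set $\{m>0\}$ is convex, and contains the direction of $N(q)+N(q_1)$ for $q\neq q_1$. It is therefore a component of $\Sp^2\setminus N(C)$, which proves (a). We have also seen that $\langle a,y\rangle>0$ whenever $a\in D$ and $y\in\Omega$, which proves (c).

For (b), the set $\{\delta>0\}\cap\Sp^2$ is convex, contains $\Omega$ and misses $C$, so it equals $\Omega$. If $\delta(Y)\geq0$ and $y\in K$, then $Y+sy\in K$ for all $s>0$, so $Y\in\overline K$. The converse holds by continuity.
\end{proof}

\section{Hopf differential}
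\label{sec:hopf}

In this section, we fix the sign of $\nu$ and collect the local information that we need. By uniformisation, we may identify $\Sigma$ conformally with a cylinder $\Sp^1\times[0,T]$, with coordinates $(s,t)$.

\begin{lemma}
\label{lem:hopf}
The eigenvalues of $A$ are $\pm k$, where $k>0$ on all of $\Sigma$. We may choose $\nu$ so that $A\eta=k\eta$ and $A\tau=-k\tau$ on both $\Gamma_1$ and $\Gamma_2$.

With this choice, $\nu$ is a minimal immersion with boundary in $\pr B_\pit$ and contact angle $R$.
\end{lemma}

\begin{proof}
Differentiating $\nu_0=0$ along $\pr\Sigma$ and using \eqref{eq:fb} gives $A(\tau,\eta)=0$. The function $A(\pr_s,\pr_s)-iA(\pr_s,\pr_t)$ is holomorphic, by minimality and the Codazzi equation, and is real on $\pr\Sigma$. Hence it is a real constant. If it were zero, then $\nu$ would be a constant vector in $\R^3$, and $x$ would embed both $\Gamma_1$ and $\Gamma_2$ in the single circle $\pr B_R\cap\nu^\perp$, which is impossible. We choose the sign of $\nu$ to make the constant negative, and the first two assertions follow.

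By \eqref{eq:structure}, $\nu$ is an immersion with metric $k^2g$, unit normal $x$ and trace-free shape operator $A^{-1}$. Its outer conormal is $d\nu(\eta/k)=dx(\eta)$. The outer normal of $B_\pit$ is $-e_0$, and $\langle dx(\eta),-e_0\rangle=\sin R$ by \eqref{eq:fb}.
\end{proof}

Consider the embedding $\xi=x'/\sin R:\pr\Sigma\to\Sp^2$. Its image consists of two disjoint Jordan curves $C_i=\xi(\Gamma_i)$, with unit normal $\nu$. Since $A(\tau,\tau)<0$, their curvature vectors are positive multiples of $\nu$. So Lemma \ref{lem:convex} applies, and we write $\Omega_i,K_i,\delta_i,D_i$ for the resulting objects. In particular, $\nu$ maps $\Gamma_i$ diffeomorphically onto $\pr D_i$.

\begin{lemma}
\label{lem:collar}
If $p\in\Si$ is sufficiently close to $\Gamma_i$, then
\[
\nu_0(p)>0,\qquad x'(p)\notin\overline{K_i},\qquad \langle\nu'(p),y\rangle<0\ \text{ for some }y\in C_i .
\]
\end{lemma}

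\begin{proof}
Write $p=\exp_q(-r\eta)$, with $q\in\Gamma_i$ and $r>0$ small. By \eqref{eq:structure} and \eqref{eq:fb}, Taylor expansion gives, with $k=k(q)$ and uniformly in $q$,
\begin{align*}
\nu_0(p)&=kr\sin R+O(r^2),\\
\langle x(p),\nu(q)\rangle&=-\tfrac12kr^2+O(r^3),\\
\langle\nu(p),x(q)\rangle&=-\tfrac12kr^2+O(r^3).
\end{align*}
(For the last line, note that $\langle\nabla^2\nu,x\rangle=-\langle d\nu,dx\rangle=-A$.) Thus $\nu_0(p)>0$ and $\delta_i(x'(p))\leq\langle x(p),\nu(q)\rangle<0$. Finally,
\[
\sin R\,\langle\nu'(p),\xi(q)\rangle=\langle\nu(p),x(q)\rangle-\nu_0(p)\cos R<0.\qedhere
\]
\end{proof}

\section{Duals of embedded annuli}
\label{sec:dual}

It remains to show that $\nu$ is injective, and that $\nu_0>0$ on $\Si$. These are Propositions \ref{prop:injective} and \ref{prop:positive} below.

\subsection{The projected Gauss map}
The vector $\nu'$ never vanishes: on $\pr\Sigma$ it equals $\nu$, and on $\Si$ the equality $\nu=\pm e_0$ would give $x_0=0$, contrary to \eqref{eq:x0}. So we may define
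\[
\n=\nu'/|\nu'|:\Sigma\to\Sp^2 .
\]

\begin{proposition}
\label{prop:injective}
The discs $D_1,D_2$ are disjoint, $\n$ is injective, and $\n$ maps $\Si$ homeomorphically onto $\Sp^2\setminus(D_1\cup D_2)$. In particular, $\nu$ is injective.
\end{proposition}

\begin{proof}
Suppose that $d\n(w)=0$ at an interior point. Then $d\nu(w)=\alpha\nu+\beta e_0$ for some $\alpha,\beta\in\R$. Pairing with $x$ gives $\beta=0$ by \eqref{eq:x0}, and pairing with $\nu$ then gives $\alpha=0$. Hence $w=0$, so $\n$ is a local diffeomorphism on $\Si$.

Next let $q\in\Gamma_i$, and take coordinates $(u,v)$ on $\Sp^2$ near $\n(q)$ in which $D_i=\{v\leq0\}$. Let $r$ be the distance to $\Gamma_i$. Since $\n=\nu$ immerses $\Gamma_i$ into $\pr D_i$, the functions $(u\circ\n,r)$ are coordinates on $\Sigma$ near $q$, in which
\[
\n(u,r)=(u,v(u,r)),\qquad v(u,0)=0 .
\]
For small $r>0$ we have $v>0$ by Lemma \ref{lem:collar}, and $\pr_rv\neq0$ by the previous paragraph. Thus $v$ is strictly increasing in $r$. That is, near $q$ the map $\n$ is injective and sends interior points outside $D_i$.

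Now form a closed connected surface by attaching a copy of each $D_i$ to $\Sigma$ via $\nu:\Gamma_i\to\pr D_i$, and extend $\n$ by the inclusions $D_i\subset\Sp^2$. The extension is continuous and locally injective, hence a local homeomorphism by invariance of domain. By compactness it is a covering of $\Sp^2$, and so it is a homeomorphism. All the assertions follow.
\end{proof}

\subsection{Cones over the boundary}
We now show that the interior of $\Sigma$ does not meet either of the solid cones spanned by its boundary curves.

\begin{lemma}
\label{lem:cone}
For every $p\in\Si$, we have $x'(p)\notin\overline{K_1}\cup\overline{K_2}$.
\end{lemma}

\begin{proof}
By symmetry it is enough to consider $K_1$. First, $C_2$ misses $\overline{\Omega_1}$. Otherwise $C_2\subset\Omega_1$, and the connected set $\Sp^2\setminus\Omega_1$ misses $C_2$. This set contains a closed hemisphere, so it cannot lie in $\Omega_2$, by Lemma \ref{lem:convex}(c). Hence $\Omega_2\subset\Omega_1$ and $D_1\subset D_2$, contradicting Proposition \ref{prop:injective}.

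The embedded surface $x(\Sigma)$ separates $B_R$ into two components. Let $W$ be the one into which $\nu$ points. The disc
\[
E=\{\cos R\;e_0+\sin R\;y: y\in\Omega_1\}\subset\pr B_R
\]
misses $x(\Sigma)$, and $\nu$ points into it along $\Gamma_1$, so $E\subset W$.

We use the central projection $G(y)=y'/y_0$, which identifies the interior of $B_R$ with the open ball of radius $\tan R$ in $\R^3$ (all of $\R^3$ when $R=\pit$). Put $X=G\circ x$ on $\Si$. For $w$ tangent to $\Sp^3$ at $x$, we have $\langle dG(w),\nu'\rangle=\langle w,\nu\rangle/x_0$. Therefore $\n$ is the unit normal of $X$ which points to the side corresponding to $W$.

Suppose that the set $\{p\in\Si:\delta_1(X(p))\geq0\}$ is nonempty. It stays away from $\Gamma_1$ by Lemma \ref{lem:collar}, and away from $\Gamma_2$ by the first paragraph, so it is compact. Thus $\delta_1\circ X$ attains a nonnegative maximum over $\Si$, say at $p$. For any $y\in\Omega_1$ and $\lambda>0$,
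\[
\delta_1(X(p)+\lambda y)\geq\delta_1(X(p))+\lambda\,\delta_1(y)>\delta_1(X(p))\geq0 .
\]
So the open ray $\{X(p)+\lambda y:\lambda>0\}$ lies in $K_1$ and misses $X(\Si)$. It corresponds under $G$ to an arc in $B_R\setminus x(\Sigma)$ which issues from $x(p)$ and ends in $E$. (If $R=\pit$, the endpoint is $y$, reached as $\lambda\to\infty$.) This arc lies in $W$, and consequently $\langle y,\n(p)\rangle\geq0$. As $y\in\Omega_1$ was arbitrary, $\n(p)\in D_1$, which contradicts Proposition \ref{prop:injective}.
\end{proof}

\subsection{Two angle functions}
The discs $D_1,D_2$ are disjoint and convex, and each lies in an open hemisphere. Hence the convex hull of $D_1\cup(-D_2)$ in $\R^3$ does not contain the origin, and we may choose our basis so that
\begin{equation}
\label{eq:e3}
\langle e_3,\cdot\rangle>0\ \text{ on }D_1,\qquad\langle e_3,\cdot\rangle<0\ \text{ on }D_2 .
\end{equation}
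In particular $\nu_3>0$ on $\Gamma_1$ and $\nu_3<0$ on $\Gamma_2$, which means that $e_3\in K_1$ and $-e_3\in K_2$. It follows that $x'$ is never a multiple of $e_3$. On $\Si$ this is Lemma \ref{lem:cone}; on $\pr\Sigma$ it holds because $x'\neq0$, $\langle x',\nu\rangle=0$ and $\nu_3\neq0$. That is,
\begin{equation}
\label{eq:axis}
x_1+ix_2\neq0\qquad\text{on }\Sigma .
\end{equation}

\begin{proposition}
\label{prop:positive}
We have $\nu_0>0$ on $\Si$.
\end{proposition}

\begin{proof}
We consider in turn the arguments of $x_1+ix_2$ and of $\nu_3+i\nu_0$.

\medskip
\noindent\textbf{Claim 1:} \textit{The function $\nu_3+i\nu_0$ does not vanish on $\Sigma$.}
\medskip

By \eqref{eq:axis}, $\theta=\arg(x_1+ix_2)$ is a smooth map $\Sigma\to\R/2\pi\mathbb{Z}$, and
\[
d\theta=|b|^{-2}\langle b,dx\rangle,\qquad b=x_1e_2-x_2e_1\perp x .
\]
So $d\theta=0$ exactly where $b$ is parallel to $\nu$, that is, exactly where $\nu_0=\nu_3=0$. At such a point, differentiating again (with $dx_1,dx_2$ proportional there, so that the first order terms drop out) gives
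\[
\nabla^2\theta=|b|^{-2}\langle b,\nabla^2x\rangle=\pm|b|^{-1}A ,
\]
which has negative determinant. Thus every zero of the map $(\theta_s,\theta_t):\Sigma\to\R^2$ has index $-1$.

On $\pr\Sigma$, the vectors $x',dx(\tau),\nu$ are an orthogonal basis of $\R^3$. If $\theta_s$ vanished at a boundary point, then $b$ would be parallel to $\nu$ there, whereas $\nu_3\neq0$. Hence $\theta_s$ has a fixed sign on each boundary circle, and $(\theta_s,\theta_t)$ has winding number zero along each. Its indices therefore sum to zero, so it has no zeros. This proves Claim 1.

\medskip
We may now define $\omega=\arg(\nu_3+i\nu_0)$. It is constant on $\Gamma_1$, so it lifts to a real-valued function on $\Sigma$ with $\omega|_{\Gamma_1}=0$. On $\Gamma_2$ it equals a constant $c$, which is an odd multiple of $\pi$.

\medskip
\noindent\textbf{Claim 2:} \textit{We have $0<\omega<\pi$ on $\Si$.}
\medskip

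As before,
\[
d\omega=|\tilde b|^{-2}\langle\tilde b,d\nu\rangle,\qquad\tilde b=\nu_3e_0-\nu_0e_3\perp\nu .
\]
The immersion $\nu$ has unit normal $x$. So at a critical point of $\omega$, the vector $x$ would be parallel to $\tilde b$, which \eqref{eq:axis} forbids. Hence $\omega$ has no interior extrema, and lies strictly between $0$ and $c$ on $\Si$. Since $\nu_0>0$ just inside $\Gamma_1$, we have $c>0$.

By \eqref{eq:e3} and Proposition \ref{prop:injective}, $\n$ maps $\{\nu_3=0\}$ homeomorphically onto the great circle $\Sp^2\cap e_3^\perp$. This set is therefore connected, so $\omega$ attains only one value in $\pit+\pi\mathbb{Z}$. It follows that $c=\pi$, proving Claim 2.

\medskip
We conclude that $\nu_0=|\tilde b|\sin\omega>0$ on $\Si$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:hopf}, $\nu$ is a minimal immersion with boundary in $\pr B_\pit$ and contact angle $R$. It is injective by Proposition \ref{prop:injective}, and hence an embedding, as $\Sigma$ is compact. By Proposition \ref{prop:positive}, it sends $\Si$ into the interior of $B_\pit$.
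\end{proof}

\end{document}
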